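\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\def\R{\mathbb{R}}
\def\B{\mathbf{B}}
\def\I{\mathbf{I}}
\def\bT{\mathbf{T}}
\def\msL{\mathscr{L}}
\def\mcA{\mathcal{A}}
\def\mcD{\mathcal{D}}
\def\mcI{\mathcal{I}}
\def\mcP{\mathcal{P}}
\def\mcZ{\mathcal{Z}}
\def\eps{\varepsilon}

\begin{document}

\title[The minimal number of states of wild solutions]{The Minimal Number of States of Wild Solutions to Compressible Euler Systems with Source Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many constant states are needed for the loss of uniqueness in the multi-dimensional compressible Euler system with a linear source. Four states are never enough. For every increasing pressure law and every source, two weak solutions with the same data and values in the same four states cannot differ on a set of finite positive measure. No regularity or entropy condition is assumed. For anti-symmetric sources such as rotation, five states carry uncountably many admissible solutions that agree outside a bounded set. Six states suffice for an arbitrary source, including damping. For general piecewise constant densities in $\R^n$, where Luo, Xie and Xin used $n(n+3)/2$ states in each piece, the optimal number is $n+3$. The uniqueness result rests on a classification of singular spaces of symmetric matrices. The constructions use exact potentials for a discrete velocity system that contains the source and the energy balance.
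\end{abstract}

\maketitle

\section{Introduction}

In several space dimensions the entropy condition does not determine a bounded weak solution of the compressible Euler system. This was discovered by De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} through convex integration. Such wild solutions are now known for smooth initial densities \cite{Ch}, for Riemann data with shocks \cite{CDK} or contact discontinuities \cite{KS,Ho}, for some smooth data \cite{CKMS}, and for a dense set of data \cite{BM}. Much less is known about how simple a wild solution can be, and about which restrictions exclude it.

We study this question for the system
\begin{equation}\label{CES}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=\rho\B u
\end{cases}
\end{equation}
in $\R^n$, $n\ge2$. Here $p\in C^1(0,\infty)$, $p'>0$, and $\B$ is a constant real matrix. Rotation corresponds to an anti-symmetric $\B$, and damping to $\B=-\alpha\I$ with $\alpha>0$.

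The closest earlier work is that of Luo, Xie and Xin \cite{LXX}. They showed that neither rotation nor damping restores uniqueness. For anti-symmetric $\B$ and piecewise constant density, they also constructed wild solutions with only $n(n+3)/2$ states in each region of constant density. This result has recently been applied to the full Euler system in \cite{AF}. The number $n(n+3)/2$ comes from Carath\'eodory's theorem in the space of all momenta and trace-free stresses. It was left open how many states are really needed, and whether finite-state wild solutions exist under damping.

The corresponding problem in the calculus of variations is classical. A gradient with values in four matrices without rank-one connections is constant \cite{CK}, while Kirchheim and Preiss showed that this fails for five matrices \cite{Ki}. See \cite{GN,ST} for other differential operators and \cite{JT} for a one-dimensional hyperbolic system. For \eqref{CES} one has to allow states that can be joined by shocks or contact discontinuities. The appropriate form of rigidity is then uniqueness for the Cauchy problem.

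Put $\mcI(\rho)=\rho\int_1^\rho p(r)r^{-2}dr$ and $E=\mcI(\rho)+\frac12\rho|u|^2$.

\begin{Definition}[Admissible weak solutions]
A weak solution on $[0,T)$ is a measurable pair $(\rho,u)$, with values in a compact subset of $(0,\infty)\times\R^n$, which satisfies \eqref{CES} against test functions in $C_c^\infty([0,T)\times\R^n)$, the initial data entering as boundary terms. It is admissible if
\begin{equation}\label{energy}
\partial_tE+\nabla\cdot\big((E+p(\rho))u\big)\le\rho\,u\cdot\B u
\end{equation}
holds in the same sense for non-negative test functions.
\end{Definition}

\begin{Definition}[Rigid and wild sets]
Let $K\subset(0,\infty)\times\R^n$ be a finite set of states.
\begin{enumerate}
\item $K$ is rigid if, for every $T>0$, two $K$-valued weak solutions on $[0,T)$ with the same data coincide almost everywhere whenever they agree outside a space-time set of finite measure.
\item $K$ is wild if there are uncountably many global $K$-valued admissible weak solutions with the same data, which agree outside a bounded space-time set, and each of which takes every state of $K$ on a set of positive measure.
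\end{enumerate}
\end{Definition}

A set cannot be both rigid and wild. Our first result places no condition on the states.

\begin{Theorem}\label{T1}
For every $n\ge2$, every $p$ with $p'>0$ and every matrix $\B$, each set of at most four states is rigid.
\end{Theorem}

\begin{Remark}
The condition of finite measure is automatic for admissible solutions of finite energy. Suppose that $(\bar\rho,0)\in K$ and that the data equal this state outside a set of finite measure. On $K$, the relative energy $\eta=E-\mcI(\bar\rho)-\mcI'(\bar\rho)(\rho-\bar\rho)$ vanishes only at $(\bar\rho,0)$. Since $K$ is finite, the flux of $\eta$ and the source in \eqref{energy} are bounded by $C\eta$. Gronwall's inequality with the weights $e^{-\delta\sqrt{1+|x|^2}}$, $\delta\to0$, then bounds $\int\eta\,dx$ on finite time intervals. Thus, for such data and such a set $K$ of at most four states, there is at most one $K$-valued admissible solution.
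\end{Remark}

The next theorem shows that four is the largest possible number. Recall that every real $n\times n$ matrix has an invariant plane.

\begin{Theorem}\label{T2}
Let $\bar\rho>0$.
\begin{enumerate}
\item Let $\B$ be anti-symmetric and let $\Pi$ be a $\B$-invariant subspace of dimension $d\ge2$. Let $u_1,\dots,u_N\in\Pi$ have equal length. Assume that any $d+1$ of them are affinely independent and that $0$ is interior, relative to $\Pi$, to their convex hull. Then $\{(\bar\rho,u_i)\}_{i=1}^N$ is rigid if $N\le d+2$ and wild if $N\ge d+3$. In particular, there are wild sets of five states in every dimension.
\item For every matrix $\B$ there is a wild set of six states of density $\bar\rho$. If $\B=-\alpha\I$, $\alpha>0$, the solutions can be chosen to satisfy \eqref{energy} with equality.
\item If $\B=-\alpha\I$, $\alpha>0$, then every set of five states of density $\bar\rho$ is rigid within the class of solutions that satisfy \eqref{energy} with equality.
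\end{enumerate}
\end{Theorem}

\begin{Remark}
For $n=2$, solutions with five suitably chosen states are already contained in \cite{LXX}. By part (1), any five velocities of equal speed surrounding the origin will do. Parts (2) and (3) measure the stabilizing effect of damping: at constant density and with exact energy balance, it raises the threshold from five states to six.
\end{Remark}

When the density jumps, the oscillations have to balance the jumps of the pressure, and the threshold depends on the dimension. The following is the optimal form of \cite[Theorem 1]{LXX}.

\begin{Theorem}\label{T3}
\leavevmode
\begin{enumerate}
\item Let $\B$ be anti-symmetric. Let $\Omega_l$ be at most countably many disjoint non-empty open sets covering $\R^n$ up to a null set, and let $\rho_0=\rho_l$ in $\Omega_l$, with $0<\inf\rho_l\le\sup\rho_l<\infty$. Then for some initial velocity there are uncountably many global admissible weak solutions with density $\rho_0$ and exactly $n+3$ states in each $(0,\infty)\times\Omega_l$. These states are the same for all the solutions.
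\item Let $\B$ be arbitrary and let $\Omega\ne\emptyset$ be bounded and open. Let $\rho_0=\rho_1$ in $\Omega$ and $\rho_0=\rho_2\ne\rho_1$ outside. Let $V$ be a set of at most $n+2$ velocities. For each initial velocity there is at most one weak solution with density $\rho_0$, with $u\in V$ in $\Omega$, and with $u=0$ outside $\Omega$.
\end{enumerate}
\end{Theorem}

For the incompressible Euler equations the pressure is a free unknown. This lowers the threshold by one, and the lower threshold is attained by an explicit datum. Wild solutions for this datum, with no restriction on the number of values, are due to Sz\'ekelyhidi \cite{Sz}.

\begin{Theorem}\label{T4}
The incompressible Euler equations in $\R^2$ with the vortex sheet datum $(\operatorname{sign}x_2,0)$ have uncountably many global weak solutions which agree outside a bounded set and whose velocity takes only the four unit vectors
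\[
\pm(1,0),\qquad \pm\tfrac1{\sqrt2}(1,-1).
\]
Every set of at most three velocities is rigid for these equations.
\end{Theorem}

\begin{Remark}
We do not prove uniqueness for solutions that differ on a set of infinite measure. We do not know whether Theorem \ref{T2}(3) has an analogue for global solutions under the inequality \eqref{energy}. In Theorem \ref{T4} the energy density is constant, but the local energy inequality is not claimed. Selection by vanishing viscosity is not addressed here.
\end{Remark}

Let us describe the ideas. A finite-state solution is determined by the indicator functions of its states, and these solve a linear system with constant coefficients. Rigidity holds if the principal symbol of this system is injective at a single frequency. For \eqref{CES} the symbol is $A\mapsto A\xi$ on a space of symmetric matrices, and for four states this space has dimension at most three. Symmetry leaves only one type of space on which the symbol is never injective. It corresponds to collinear velocities, which the continuity equation controls.

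For the constructions, the plane waves of \cite{DS2,LXX} cannot be used. Their localization errors point in arbitrary directions, so the convex hull of the states must be open in the space of all momenta and trace-free stresses. We instead solve the linear system for the indicator functions exactly, by a potential built from an adjugate matrix. The errors then stay in the affine hull of the given states, whatever the source. As in \cite{GK,Ma}, the energy balance is treated as one more linear equation.

Subsolutions are introduced in Section \ref{sub} and the plane waves are built in Section \ref{waves}. Section \ref{ci} contains the convex integration and Section \ref{rig} the rigidity lemmas. The theorems are proved in Section \ref{main}.

\subsection*{Notations}
Space-time points and frequencies are $z=(t,x)$ and $\xi=(\tau,k)$, and $e_0=(1,0)\in\R^{1+n}$. The standard basis of $\R^N$ is $e_1,\dots,e_N$. For $y\in\R^N$ we write $\langle y\rangle=\sum_iy_i$, and
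\[
\Sigma=\{y:\ y_i\ge0,\ \langle y\rangle=1\},\qquad \Sigma^\circ=\{y:\ y_i>0,\ \langle y\rangle=1\}.
\]
A measurable map into $\Sigma$ is called pure if it takes values in $\{e_1,\dots,e_N\}$ almost everywhere.

\section{Subsolutions}\label{sub}

Fix $\bar\rho>0$ and distinct velocities $u_1,\dots,u_N$. Set
\[
a_i=(1,u_i),\qquad b_i=(1,u_i,\tfrac12|u_i|^2),\qquad s_i=(0,\B u_i,u_i\cdot\B u_i),
\]
and, for $\R^N$-valued $\chi$,
\begin{equation}\label{L}
\msL\chi=\sum_{i=1}^N\big[(a_i\cdot\nabla_z\chi_i)\,b_i-\chi_is_i\big]\in\R\times\R^n\times\R .
\end{equation}
Denote the three components by $\msL_1\chi$, $\msL_2\chi$, $\msL_3\chi$.

If $\chi$ is pure and $u=\sum\chi_iu_i$, then $f(u)=\sum\chi_if(u_i)$ for every function $f$. Hence, for the pair $(\bar\rho,u)$, the system \eqref{CES} is equivalent to $\msL_1\chi=0$, $\msL_2\chi=0$. The left side of \eqref{energy} minus the right side is
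\[
\bar\rho\,\msL_3\chi+\big(\mcI(\bar\rho)+p(\bar\rho)\big)\msL_1\chi .
\]

\begin{Definition}
A subsolution is a measurable map $\chi$ into $\Sigma$ with $\msL_1\chi=0$, $\msL_2\chi=0$ and $\msL_3\chi\le0$ in distributions. It is strict if it is continuous with values in $\Sigma^\circ$.
\end{Definition}

Thus pure subsolutions are distributional solutions of \eqref{CES} and \eqref{energy}. The initial data will be supplied by the following observation.

\begin{Lemma}\label{time}
Let $(\rho,u)$ take values in a compact subset of $(0,\infty)\times\R^n$ and satisfy \eqref{CES} and \eqref{energy} in distributions for $t>-1$. For almost every $t_0\in(-1,0)$, it is an admissible weak solution on $[t_0,\infty)$ with data $(\rho,u)(t_0)$. The exceptional set depends only on the restriction to $t<0$. Equality in \eqref{energy} is preserved.
\end{Lemma}

\begin{proof}
Let $t_0$ be a Lebesgue point of $t\mapsto(\rho,u)(t)\in L^1_{loc}(\R^n)$. Multiply a test function by $\min\{1,(t-t_0)_+/\delta\}$ and let $\delta\to0$.
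\end{proof}

Let $W$ be the span of $b_1,\dots,b_N$. We shall use three hypotheses.
\begin{enumerate}
\item[(H1)] No three of the $u_i$ are collinear.
\item[(H2)] For all $i\neq j$, the vectors $b_l$ with $l\notin\{i,j\}$ span $W$.
\item[(H3)] $s_i\in W$ for all $i$.
\end{enumerate}

\section{Localized Plane Waves}\label{waves}

\begin{Definition}
Let $\mcZ$ be a linear space of maps $\varphi\in C_c^\infty(\R^{1+n};\R^N)$ with $\langle\varphi\rangle=0$. We say that $\mcZ$ has the wave property if the following holds. For all $i\ne j$ and $\eps>0$ there are $\xi\ne0$ and $y\in\R^N$, with $\langle y\rangle=0$ and $|y-(e_i-e_j)|<\eps$, such that for every $\eta\in C_c^\infty(\R^{1+n})$ there are $\varphi_\lambda\in\mcZ$ supported in $\operatorname{supp}\eta$ with
\[
\varphi_\lambda-y\,\eta\cos(\lambda\xi\cdot z)\to0\quad\text{uniformly as }\lambda\to\infty .
\]
\end{Definition}

For a real $N\times N$ matrix $M$, set
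\[
L(\xi)=\operatorname{diag}(a_1\cdot\xi,\dots,a_N\cdot\xi)-M,
\]
and let $L^\sharp(\xi)$ be its adjugate. Let $c,c'$ be homogeneous $\R^N$-valued polynomials in $\xi$. They will be constant except in the proof of Theorem \ref{T4}. Define
\begin{equation}\label{P}
\mcP=\langle L^\sharp c'\rangle\,L^\sharp c-\langle L^\sharp c\rangle\,L^\sharp c' .
\end{equation}
Then
\begin{equation}\label{LP}
\langle\mcP\rangle=0,\qquad L\mcP=\det L\,\big(\langle L^\sharp c'\rangle\,c-\langle L^\sharp c\rangle\,c'\big).
\end{equation}

\begin{Lemma}\label{symbol}
Let $i\ne j$. Suppose that $a_i\cdot\xi_0=a_j\cdot\xi_0=0$, that $a_l\cdot\xi_0\ne0$ for all other $l$, and that
\[
\Delta=(c_ic'_j-c_jc'_i)(\xi_0)\ne0 .
\]
If $\mcZ$ contains $\mcP(\nabla_z)\psi$ for every real $\psi\in C_c^\infty$, then the wave property holds for the pair $(i,j)$.
\end{Lemma}

\begin{proof}
The degree of $\mcP$ is at most $m=2N-2+\deg c+\deg c'$. Its homogeneous part $\mcP_m$ of degree $m$ is obtained by setting $M=0$. Where all $a_l\cdot\xi$ are non-zero,
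\[
\mcP_m(\xi)=\prod_l(a_l\cdot\xi)^2\,\big(\langle w'\rangle w-\langle w\rangle w'\big),\qquad w_l=\frac{c_l(\xi)}{a_l\cdot\xi},\quad w'_l=\frac{c'_l(\xi)}{a_l\cdot\xi}.
\]
Take $\xi=\xi_0+\delta e_0$, so that $a_i\cdot\xi=a_j\cdot\xi=\delta$. As $\delta\to0$,
\[
\delta w\to c_i(\xi_0)e_i+c_j(\xi_0)e_j,\qquad \delta w'\to c'_i(\xi_0)e_i+c'_j(\xi_0)e_j .
\]
Therefore $\delta^2(\langle w'\rangle w-\langle w\rangle w')\to\Delta\,(e_i-e_j)$. For small $\delta>0$, some real multiple $y=\sigma\mcP_m(\xi)$ is thus within $\eps$ of $e_i-e_j$. By the Leibniz rule,
\[
\varphi_\lambda:=\sigma\mcP(\nabla_z)\operatorname{Re}\big[(\mathrm i\lambda)^{-m}\eta\,e^{\mathrm i\lambda\xi\cdot z}\big]=y\,\eta\cos(\lambda\xi\cdot z)+O(\lambda^{-1}).\qedhere
\]
\end{proof}

\begin{Lemma}[Localized plane waves]\label{LPW}
Under (H1)--(H3), the space
\[
\mcZ_{\msL}=\{\varphi\in C_c^\infty(\R^{1+n};\R^N):\ \langle\varphi\rangle=0,\ \msL\varphi=0\}
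\]
has the wave property.
\end{Lemma}

\begin{proof}
By (H3) there is a matrix $M$ with $s_j=\sum_iM_{ij}b_i$. For this $M$,
\[
\msL\varphi=\sum_l\big(L(\nabla_z)\varphi\big)_l\,b_l .
\]
Fix $i\neq j$. By (H2) there are constant vectors $c,c'$ with
\[
\sum c_lb_l=\sum c'_lb_l=0,\qquad c_i=c'_j=1,\qquad c_j=c'_i=0 .
\]
By \eqref{LP}, $\mcP(\nabla_z)\psi\in\mcZ_{\msL}$ for every $\psi\in C_c^\infty$. By (H1), no other $a_l$ lies in the span of $a_i$ and $a_j$. Hence a generic $\xi_0$ orthogonal to $a_i,a_j$ meets the conditions of Lemma \ref{symbol}, with $\Delta=1$.
\end{proof}

\section{Convex Integration}\label{ci}

We use the Baire category method of \cite{Ki,DS1}.

\begin{Proposition}\label{baire}
Let $\mcZ$ have the wave property, let $Q$ be an open cube, and let $\mu:Q\to\Sigma^\circ$ be continuous. Then there are uncountably many pure maps $\chi$ on $Q$, each taking every value $e_i$ on a set of positive measure, such that $(\chi-\mu)1_Q$ is a weak $L^2$ limit of elements of $\mcZ$ supported in $Q$.
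\end{Proposition}

\begin{proof}
Let $X_0$ be the set of maps $\mu+\varphi:Q\to\Sigma^\circ$ with $\varphi\in\mcZ$ supported in $Q$. Its weak closure $X$ in $L^2(Q)$ is a compact metrizable space of $\Sigma$-valued maps. For $y\in\Sigma$, let $h(y)$ be the second largest coordinate. The function $h$ is Lipschitz and vanishes exactly at the vertices.

We claim that for each $\chi\in X_0$ there are $\chi_\lambda\in X_0$ with
\begin{equation}\label{pert}
\chi_\lambda\rightharpoonup\chi,\qquad \liminf_{\lambda\to\infty}\|\chi_\lambda-\chi\|_{L^2}^2\ge\frac1{128}\int_Qh(\chi)^2 .
\end{equation}
Given $z_0\in Q$, let $i,j$ index the two largest coordinates of $\chi(z_0)$, and put $h_0=h(\chi(z_0))>0$. The closed segment with endpoints $\chi(z_0)\pm\frac12h_0(e_i-e_j)$ lies in $\Sigma^\circ$. Hence the wave property provides a vector $y$ with $|y|\ge1$ such that, for all $z$ near $z_0$,
\[
\chi(z)\pm\tfrac12h_0y\in\Sigma^\circ,\qquad h(\chi(z))\le2h_0 .
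\]
By Vitali's theorem, finitely many disjoint balls $G_r\subset Q$ on which this holds carry at least half of $\int_Qh(\chi)^2$. Let $h_r,y_r$ be the associated quantities. Choose $\eta_r\in C_c^\infty(G_r;[0,1])$ with $\int\eta_r^2\ge|G_r|/2$. Let $\varphi_{r,\lambda}$ be the corresponding waves, and set
\[
\chi_\lambda=\chi+\tfrac12\sum_rh_r\varphi_{r,\lambda}.
\]
Then $\chi_\lambda\in X_0$ for large $\lambda$, $\chi_\lambda\rightharpoonup\chi$, and
\[
\lim_{\lambda\to\infty}\|\chi_\lambda-\chi\|_{L^2}^2=\frac18\sum_rh_r^2|y_r|^2\int\eta_r^2\ge\frac1{64}\sum_r\int_{G_r}h(\chi)^2 .
\]
This proves \eqref{pert}.

The identity from $X$ into $L^2(Q)$ with the norm topology is a pointwise limit of continuous maps, namely mollifications. Its points of continuity therefore form a dense $G_\delta$ set. Let $\chi$ be such a point, and let $\chi^r\in X_0$ converge weakly to $\chi$. By \eqref{pert} there are $\tilde\chi^r\in X_0$, also converging weakly to $\chi$, with
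\[
\|\tilde\chi^r-\chi^r\|_{L^2}^2\ge\frac1{256}\int_Qh(\chi^r)^2 .
\]
Both sequences converge strongly. Hence $h(\chi)=0$ almost everywhere, and $\chi$ is pure.

By \eqref{pert}, $X$ has no isolated points. So a dense $G_\delta$ set meets each non-empty open set in an uncountable set. We apply this to the open set $\{\chi:\int_Q\chi_i>0\text{ for all }i\}$, which contains $\mu$.
\end{proof}

\begin{Corollary}\label{glue}
Assume (H1)--(H3). Let $\mcD=(-1,\infty)\times\Omega$ with $\Omega\neq\emptyset$ open, and let $\mu:\mcD\to\Sigma^\circ$ be continuous. There are uncountably many pure maps $\chi$ on $\mcD$ with
\[
\msL\big((\chi-\mu)1_\mcD\big)=0\quad\text{in }\R^{1+n}.
\]
They agree outside a cube contained in $\{t>0\}$, and in this cube each of them takes every value $e_i$ on a set of positive measure.
\end{Corollary}

\begin{proof}
Up to a null set, $\mcD$ is a countable union of disjoint open cubes, one of which lies in $\{t>0\}$. Apply Proposition \ref{baire} with $\mcZ_\msL$ in each cube $Q$. The equation $\msL((\chi-\mu)1_Q)=0$ holds by weak convergence, and it passes to the sum by dominated convergence. Vary the choice of $\chi$ only in the distinguished cube.
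\end{proof}

\section{Rigidity}\label{rig}

\begin{Lemma}\label{linear}
Let $P(\xi)=P_1(\xi)+P_0$ be linear maps between finite-dimensional real spaces, with $P_1$ linear in $\xi$ and $P_0$ constant. Assume that $P_1(\xi)$ is injective for some $\xi\in\R^{1+n}$. If $Y\in L^1((-\infty,T)\times\R^n)$ vanishes for $t<0$ and $P(\nabla_z)Y=0$, then $Y=0$.
\end{Lemma}

\begin{proof}
Choose bases, and select rows that form an invertible square block of $P_1(\xi)$. The determinant $D$ of the same block of $P$ is a non-zero polynomial, because its top homogeneous part is non-zero. By Cramer's rule, $D(\nabla_z)Y=0$. Taking the Fourier transform in $x$ gives
\[
D(\partial_t,\mathrm ik)\widehat Y(\cdot,k)=0\quad\text{on }(-\infty,T).
\]
For almost every $k$, the polynomial $D(\cdot,\mathrm ik)$ is non-zero. For such $k$, $\widehat Y(\cdot,k)$ is analytic in $t$ and vanishes for $t<0$, so it is zero.
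\end{proof}

The next lemma is the main step. Its first paragraph follows Amitsur's argument for locally linearly dependent operators \cite{Am,BS}. Symmetry improves the resulting bound on the rank by one.

\begin{Lemma}\label{sym}
Let $\mcA$ be a space of real symmetric matrices with $\dim\mcA\le3$. Suppose that every vector $\xi$ lies in the kernel of some non-zero element of $\mcA$. Then there is a plane $\Lambda$ such that $\mcA$ is the three-dimensional space of all symmetric matrices with range in $\Lambda$.
\end{Lemma}

\begin{proof}
Let $r=\max_\xi\dim\mcA\xi$. By hypothesis $\mcA\neq\{0\}$ and $r\le2$. The set $O$ of those $\xi$ for which $\dim\mcA\xi=r$ and $\mcA\xi\not\subset\xi^\perp$ is open and non-empty. Fix $\xi\in O$ and $A_0\in\mcA\setminus\{0\}$ with $A_0\xi=0$. Choose $A_1,\dots,A_r\in\mcA$ such that the vectors $A_l\xi$ form a basis of $\mcA\xi$. For any vector $\zeta$, the $r+1$ vectors $A_l(\xi+\delta\zeta)$, $0\le l\le r$, are dependent. Thus for $\delta\neq0$
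\[
A_0\zeta\wedge A_1(\xi+\delta\zeta)\wedge\dots\wedge A_r(\xi+\delta\zeta)=0 .
\]
Letting $\delta\to0$ shows that the range of $A_0$ is contained in $\mcA\xi$.

By symmetry the range of $A_0$ is also contained in $\xi^\perp$. Hence its dimension is at most $r-1\le1$, and $A_0=\pm w\otimes w$ with $w\cdot\xi=0$. Finitely many hyperplanes cannot cover $O$. So $\mcA$ contains $w\otimes w$ for infinitely many pairwise non-parallel vectors $w$.

Take three of them. The matrices $w_l\otimes w_l$, $l=1,2,3$, are linearly independent, so they span $\mcA$. If $w_1,w_2,w_3$ were independent, the only matrices of rank one in $\mcA$ would be the multiples of these three, which is false. Hence they span a plane $\Lambda$, and the conclusion follows.
\end{proof}

To a state $(\rho,u)$ associate the symmetric $(1+n)\times(1+n)$ matrix
\[
\bT(\rho,u)=\rho\,(1,u)\otimes(1,u)+p(\rho)\I',\qquad \I'=\operatorname{diag}(0,1,\dots,1).
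\]
With $\B'=\operatorname{diag}(0,\B)$, the system \eqref{CES} reads
\begin{equation}\label{div}
\nabla_z\cdot\bT=\B'\bT e_0 .
\end{equation}

\begin{Lemma}\label{exc}
Let $\bT_i=\bT(\rho_i,u_i)$. Suppose that the differences $\bT_i-\bT_j$ span the space of all symmetric matrices with range in a plane $\Lambda$. Then the $\rho_i$ are equal and the $u_i$ are collinear.
\end{Lemma}

\begin{proof}
Let $\xi=(\tau,k)\neq0$ be orthogonal to $\Lambda$. Such vectors exist because $n\ge2$. Put $a_i=(1,u_i)$ and $\sigma_i=a_i\cdot\xi$. Since $\bT_i\xi$ does not depend on $i$, neither do
\[
J=\rho_i\sigma_i\qquad\text{and}\qquad Ju_i+p(\rho_i)k .
\]
If $k=0$, all the states coincide, contrary to the hypothesis. So we may assume $|k|=1$.

Suppose that $J\ne0$. Then the component of $u_i$ orthogonal to $k$ does not depend on $i$. With $\tilde k=(0,k)$ we get $a_i=a_*+\sigma_i\tilde k$ for a fixed vector $a_*$, and $J\sigma_i+p(\rho_i)$ does not depend on $i$. Expanding $\bT_i$ gives
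\[
\bT_i-\bT_j=(\rho_i-\rho_j)\,a_*\otimes a_*+\big(p(\rho_i)-p(\rho_j)\big)(\I'-\tilde k\otimes\tilde k).
\]
These matrices span at most two dimensions, a contradiction.

Hence $J=0$. Then the pressures, and so the densities, are equal, and $a_i\cdot\xi=0$. As $\xi\in\Lambda^\perp$ was arbitrary, all $a_i$ lie in $\Lambda$. This means that the $u_i$ are collinear.
\end{proof}

Two simple facts about constant density remain.

\begin{Lemma}\label{line}
A finite set of states with equal densities and collinear velocities is rigid.
\end{Lemma}

\begin{proof}
The difference of the two velocity fields has the form $v\,e$, with a fixed unit vector $e$ and an integrable scalar $v$. The continuity equation gives $e\cdot\nabla v=0$, so $v=0$.
\end{proof}

\begin{Lemma}\label{one}
Let $u_1,\dots,u_N$ be distinct, and let the vectors $\beta_1,\dots,\beta_N$ span at least $N-1$ dimensions. Then for some $\xi$ the map $y\mapsto\sum(a_i\cdot\xi)y_i\beta_i$ is injective on $\{\langle y\rangle=0\}$.
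\end{Lemma}

\begin{proof}
If the $\beta_i$ are independent, any $\xi$ with all $a_i\cdot\xi\neq0$ will do. Otherwise the linear relations among them are the multiples of one vector $c\ne0$. Choose $k$ such that the numbers $u_i\cdot k$ are distinct. The rational function $g(\tau)=\sum c_i/(\tau+u_i\cdot k)$ has a pole, so it is not identically zero. Choose $\tau$ with all denominators and $g(\tau)$ non-zero. An element of the kernel has the form $y_i=\sigma c_i/(a_i\cdot\xi)$. Then $0=\langle y\rangle=\sigma g(\tau)$, so $y=0$.
\end{proof}

\section{Proof of the Main Results}\label{main}

Whenever two solutions with the same data are compared, we extend their difference by zero to $t<0$. The boundary terms cancel, so the linear equations for the difference hold across $t=0$.

\subsection{Four states}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bT_i$ be the matrices of the states and let $\mcA$ be the span of their differences. Then $\dim\mcA\le3$. Consider two solutions with the same data which agree outside a set of finite measure. The difference $Y=\bT(\rho,u)-\bT(\rho',u')$ is integrable, takes values in $\mcA$, and solves \eqref{div}. The principal symbol of \eqref{div} on $\mcA$ is $A\mapsto A\xi$.

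If this symbol is injective for some $\xi$, Lemma \ref{linear} gives $Y=0$. Since $\bT e_0=(\rho,\rho u)$, the solutions coincide. Otherwise Lemmas \ref{sym} and \ref{exc} show that the densities are equal and the velocities collinear, and Lemma \ref{line} applies.
\end{proof}

\subsection{Five and six states}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) The vectors $a_i$ span $\R\times\Pi$, which has dimension $d+1$. If $N\le d+2$, apply Lemma \ref{one} with $\beta_i=a_i$. The difference of the two pure maps has coordinate sum zero and is annihilated by $(\msL_1,\msL_2)$. By Lemma \ref{linear} it vanishes.

Let $N\ge d+3$ and $|u_i|=r$. Then
\[
W=\{(\sigma,v,\tfrac12\sigma r^2):\ \sigma\in\R,\ v\in\Pi\},
\]
and any $d+1$ of the $b_i$ form a basis of $W$. This gives (H1) and (H2). Anti-symmetry and the invariance of $\Pi$ give $s_i=(0,\B u_i,0)\in W$, which is (H3).

Choose a constant $\mu\in\Sigma^\circ$ with $\sum\mu_iu_i=0$. Then $\msL\mu=0$. Corollary \ref{glue} with $\Omega=\R^n$ gives uncountably many pure subsolutions for $t>-1$, which agree outside a cube in $\{t>0\}$. By Lemma \ref{time} and a translation in time, they are admissible solutions with common data.

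\smallskip
(2) Let $\Pi$ be a $\B$-invariant plane. Put $u_6=0$, and choose $u_1,\dots,u_5\in\Pi$ close to the vertices of a regular pentagon centered at $0$. We require that no three of the six points be collinear and no four concyclic. This excludes only the zero sets of finitely many non-zero polynomials. Any four of the $b_i$ then form a basis of $W=\R\times\Pi\times\R$, so (H1)--(H3) hold.

Choose $\bar\mu\in\Sigma^\circ$ with $\sum\bar\mu_iu_i=0$. For $\beta>0$ and $t>-1$ set
\[
\mu(t)=(1-\theta(t))e_6+\theta(t)\bar\mu,\qquad\theta(t)=e^{-\beta(t+1)} .
\]
Then $\msL_1\mu=0$, $\msL_2\mu=0$, and
\[
\msL_3\mu=-\theta(t)\sum_i\bar\mu_i\Big(\frac\beta2|u_i|^2+u_i\cdot\B u_i\Big).
\]
If $\beta\ge2\|\B\|$, then $\mu$ is a strict subsolution. If $\B=-\alpha\I$ and $\beta=2\alpha$, then $\msL_3\mu=0$. The pure maps of Corollary \ref{glue} satisfy $\msL\chi=\msL\mu$ for $t>-1$, and Lemma \ref{time} concludes the argument.

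\smallskip
(3) For solutions with equality in \eqref{energy}, the pure maps satisfy $\msL\chi=0$, and so does their extended difference. If $\dim W\ge4$, we use Lemma \ref{one} with $\beta_i=b_i$, and then Lemma \ref{linear}. If the velocities are collinear, we use Lemma \ref{line}.

In the remaining case the $a_i$ and the $b_i$ both span three dimensions. So the $u_i$ span an affine plane $H$, and $|u_i|^2$ is an affine function of $u_i$. Thus they lie on a circle in $H$, with center $u_*\in H$ and radius $r>0$. The elements of $W$ with first coordinate zero are $(0,v,u_*\cdot v)$, $v\in H-u_*$.

By \eqref{L}, $\msL\chi=0$ forces $\sum\chi_is_i\in W$ almost everywhere. Hence any state taken on a set of positive measure satisfies $s_i=-\alpha(0,u_i,|u_i|^2)\in W$, that is,
\[
u_i\in H-u_*,\qquad|u_i|^2=u_*\cdot u_i .
\]
The first condition shows that $H$ is a linear subspace. The second, together with $|u_i-u_*|=r$, gives $u_*\cdot(u_*-u_i)=r^2$. This equation defines a line in $H$, or the empty set if $u_*=0$. At most two of the five states can therefore occur, and Theorem \ref{T1} applies.
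\end{proof}

\subsection{Piecewise constant densities}

\begin{Lemma}\label{frame}
Let $N=n+3$. There are $v_1,\dots,v_N\in\R^n$ of equal length, any $n+1$ of them affinely independent, with $\sum v_j=0$ and $\sum v_j\otimes v_j=\I$.
\end{Lemma}

\begin{proof}
We take the Naimark complement of a frame in $\R^3$. Choose complex numbers $\zeta_1,\dots,\zeta_N$ of modulus one, with distinct squares and $\sum\zeta_j=\sum\zeta_j^2=0$. For odd $N$, the $N$-th roots of unity work. For even $N$, take the cube roots of unity and a generic rotation of the $(N-3)$-th roots of unity.

The vectors $N^{-1/2}(1,\dots,1)$, $\sqrt{2/N}\operatorname{Re}\zeta$ and $\sqrt{2/N}\operatorname{Im}\zeta$ are orthonormal in $\R^N$. Use them as the first three rows of an orthogonal matrix, and let $v_j$ consist of the last $n$ entries of the $j$-th column. Then $|v_j|^2=1-3/N$, and the two identities hold.

The relations among the vectors $(1,v_j)$ are the real combinations of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. No two $\zeta_j$ are parallel, so a non-zero relation has at most one zero entry. Hence any $N-2=n+1$ of these vectors are independent.
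\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) We balance the pressure by an isotropic mean stress, as in \cite{DS2,LXX}. Fix $P>\sup p(\rho_l)$ and define $\kappa_l>0$ by $\rho_l\kappa_l^2/N=P-p(\rho_l)$. In $\Omega_l$ use the velocities $u_{lj}=\kappa_lv_j$, with $v_j$ from Lemma \ref{frame}. They satisfy (H1)--(H3), as in the proof of Theorem \ref{T2}(1).

Apply Corollary \ref{glue} in $(-1,\infty)\times\Omega_l$ with $\mu=(1/N,\dots,1/N)$. Let $\chi^l$ be a resulting pure map, and let $\varphi^l=\chi^l-\mu$, extended by zero. Put $u=\sum_j\chi^l_ju_{lj}$ in $\Omega_l$. By Lemma \ref{frame},
\[
1_{\Omega_l}u=\sum_j\varphi^l_ju_{lj},\qquad
\rho_0u\otimes u+p(\rho_0)\I=P\I+\sum_{l,j}\rho_l\varphi^l_j\,u_{lj}\otimes u_{lj}.
\]
The equations $\msL_1\varphi^l=0$ and $\langle\varphi^l\rangle=0$ give $\nabla\cdot(1_{\Omega_l}u)=0$ in the whole space, and hence the continuity equation. Summing $\rho_l\msL_2\varphi^l=0$ over $l$ gives the momentum equation.

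The energy density is constant in each $(-1,\infty)\times\Omega_l$. The energy flux is a sum of uniformly bounded multiples of the divergence-free fields $1_{\Omega_l}u$, and $u\cdot\B u=0$. So \eqref{energy} holds with equality. Vary one of the $\chi^l$ in its distinguished cube and apply Lemma \ref{time}.

\smallskip
(2) Suppose that such a solution exists. We claim that $V$ lies in no affine hyperplane. Otherwise $k\cdot v=\sigma$ for all $v\in V$, with $k\ne0$. The field $\rho_0u$ is divergence-free and has bounded support in $x$, so its spatial integral vanishes. Thus $\sigma=0$ and $k\cdot u\equiv0$. The momentum equation in the direction $k$ becomes
\[
\big(p(\rho_1)-p(\rho_2)\big)\,k\cdot\nabla1_\Omega=\rho_0\,k\cdot\B u\in L^\infty .
\]
Then $1_\Omega$ has a Lipschitz, hence constant, representative on almost every line parallel to $k$. This is impossible for a bounded set of positive measure.

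So the vectors $a_i=(1,u_i)$, $u_i\in V$, span $\R^{1+n}$, and there are at most $n+2$ of them. For two solutions with the same data, $Y=(\chi-\chi')1_\Omega$ is integrable on finite time intervals, satisfies $\langle Y\rangle=0$, and is annihilated by $(\msL_1,\msL_2)$. Lemmas \ref{one} and \ref{linear} give $Y=0$.
\end{proof}

\subsection{The incompressible vortex sheet}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $u_1=-u_2=(1,0)$ and $u_3=-u_4=(1,-1)/\sqrt2$. Let $\mcZ$ consist of those $\varphi\in C_c^\infty$ with $\langle\varphi\rangle=0$ and
\[
\sum_l(a_l\cdot\nabla_z\varphi_l)\,a_l=(0,\nabla\pi)\quad\text{for some }\pi\in C_c^\infty .
\]
In \eqref{P} take $M=0$ and $c=(1,1,-1,-1)$, so that $\sum c_la_l=0$. Take a linear $c'(\xi)$ with $\sum c'_l(\xi)a_l=(0,k)$. By \eqref{LP}, $\mcP(\nabla_z)\psi\in\mcZ$ for all $\psi\in C_c^\infty$.

Let $\{i,j,l,m\}=\{1,2,3,4\}$, and let $\xi_0=(\tau,k)\ne0$ be orthogonal to $a_i$ and $a_j$. Then $k\ne0$ and $k\perp u_i-u_j$. Also $a_l\cdot\xi_0$ and $a_m\cdot\xi_0$ are non-zero, since no three velocities are collinear. If $\Delta=0$ in Lemma \ref{symbol}, then some vector $c'(\xi_0)-\sigma c$ vanishes in the entries $i,j$. Then $k$ is parallel to $u_l-u_m$, so $u_l-u_m\perp u_i-u_j$. But these two differences are either parallel or lie on lines meeting at an angle $\pi/4$. Hence $\Delta\neq0$, and $\mcZ$ has the wave property.

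We adapt the subsolution of \cite{Sz}. In $\mcD=\{|x_2|<t/2\}$ set $\theta=2x_2/t$, $\beta=(1-\theta^2)/2$, and
\[
\mu=\Big(\frac{(1+\theta)^2}4,\ \frac{(1-\theta)^2}4,\ \frac\beta2,\ \frac\beta2\Big)\in\Sigma^\circ .
\]
Extend $\mu$ continuously by setting $\theta=\operatorname{sign}x_2$ outside $\mcD$. The mean velocity is $(\theta,0)$. The matrix $\sum\mu_lu_l\otimes u_l$ does not depend on $x_1$, and its second column is $(-\beta/2,\beta/2)$. Since $\partial_t\theta=\frac12\partial_{x_2}\beta$,
\[
\sum_l(a_l\cdot\nabla_z\mu_l)\,a_l=(0,\tfrac12\nabla\beta)\quad\text{for }t>0 .
\]
Split $\mcD$ into cubes and apply Proposition \ref{baire} in each, as in the proof of Corollary \ref{glue}. The resulting fields $u=\sum\chi_lu_l$ are divergence-free and satisfy the momentum equation against divergence-free test fields. They equal the datum outside $\mcD$, so they attain it strongly in $L^2_{loc}$. Varying $\chi$ in one cube gives uncountably many solutions.

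Finally, consider a set of at most three velocities. If they are collinear, the proof of Lemma \ref{line} applies. Otherwise $u\otimes u$ is an affine function of $u$ on this set. The difference $v$ of two solutions is integrable and divergence-free, so $\widehat v(t,k)=w(t,k)k^\perp$ for $k\ne0$. The curl of the momentum equation gives $\partial_tw=\gamma(k)w$, with a coefficient depending only on $k$. Since $w=0$ for $t<0$, we get $v=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Abbatiello and E. Feireisl, On ``discrete'' solutions of the Euler system of gas dynamics, arXiv:2608.00126.

\bibitem{Am} S. A. Amitsur, Generalized polynomial identities and pivotal monomials, Trans. Amer. Math. Soc. 114 (1965).

\bibitem{BM} D. W. Boutros and S. Markfelder, Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data, arXiv:2606.14308.

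\bibitem{BS} M. Bre\v sar and P. \v Semrl, On locally linearly dependent operators and derivations, Trans. Amer. Math. Soc. 351 (1999).

\bibitem{Ch} E. Chiodaroli, A counterexample to well-posedness of entropy solutions to the compressible Euler system, J. Hyperbolic Differ. Equ. 11 (2014).

\bibitem{CDK} E. Chiodaroli, C. De Lellis and O. Kreml, Global ill-posedness of the isentropic system of gas dynamics, Comm. Pure Appl. Math. 68 (2015).

\bibitem{CKMS} E. Chiodaroli, O. Kreml, V. M\'acha and S. Schwarzacher, Non-uniqueness of admissible weak solutions to the compressible Euler equations with smooth initial data, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{CK} M. Chleb\'ik and B. Kirchheim, Rigidity for the four gradient problem, J. Reine Angew. Math. 551 (2002).

\bibitem{DS1} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009).

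\bibitem{DS2} C. De Lellis and L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010).

\bibitem{GN} A. Garroni and V. Nesi, Rigidity and lack of rigidity for solenoidal matrix fields, Proc. R. Soc. Lond. A 460 (2004).

\bibitem{GK} B. Gebhard and J. J. Kolumb\'an, On bounded two-dimensional globally dissipative Euler flows, SIAM J. Math. Anal. 54 (2022).

\bibitem{Ho} K. Horimoto, Non-uniqueness of admissible weak solutions to the two-dimensional barotropic compressible Euler system with contact discontinuities, arXiv:2603.23921.

\bibitem{JT} C. J. P. Johansson and R. Tione, $T_5$ configurations and hyperbolic systems, Commun. Contemp. Math. 26 (2024).

\bibitem{Ki} B. Kirchheim, Rigidity and geometry of microstructures, Habilitation thesis, Universit\"at Leipzig, 2003.

\bibitem{KS} S. G. Krupa and L. Sz\'ekelyhidi Jr., Contact discontinuities for 2-D isentropic Euler are unique in 1-D but wildly non-unique otherwise, arXiv:2409.11296.

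\bibitem{LXX} T. Luo, C. Xie and Z. Xin, Non-uniqueness of admissible weak solutions to compressible Euler systems with source terms, Adv. Math. 291 (2016).

\bibitem{Ma} S. Markfelder, A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion, Nonlinearity 37 (2024).

\bibitem{ST} M. Sorella and R. Tione, The four-state problem and convex integration for linear differential operators, J. Funct. Anal. 284 (2023).

\bibitem{Sz} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, C. R. Math. Acad. Sci. Paris 349 (2011).

\end{thebibliography}

\end{document}
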